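\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\PExt}{PExt}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\ModR}{\mathrm{Mod}\text{-}R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\fN}{\mathfrak N}
\newcommand{\lp}{{}^\perp}

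\begin{document}

\title{Test modules for projectivity over arbitrary rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Weak Diamond Principle provides every ring $R$ with a module $N$ such that $\Ext^1_R(M,N)=0$ only for projective $M$. A strongly compact cardinal above $|R|$ has the same effect. Thus, for every non-right perfect ring, the existence of a single epimorphism testing projectivity is independent of ZFC + GCH. This answers a question of \v Saroch and Trlifaj. More generally, under either hypothesis, each cotorsion pair whose right-hand class is closed under direct limits is cogenerated by one module. An example in ZFC shows that this does not extend to all cotorsion pairs generated by a set.
\end{abstract}

\maketitle

A module $N$ is a \emph{test module for projectivity} if $\Ext^1_R(M,N)=0$ holds only for projective modules $M$. Such modules exist over right perfect rings, and it is consistent with ZFC + GCH that they exist over no other ring \cite{ES,T}. Their existence was shown to be consistent for right hereditary rings by Trlifaj \cite{T}, and for all rings whose flat modules have finite projective dimension by \v Saroch and Trlifaj \cite[Corollary 2.13]{ST}. The latter paper asks, at the start of its third section, whether it is consistent for all rings.

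We show that it is (Theorems \ref{t:main} and \ref{t:compact}). The new ingredient is a theorem of ZFC: a transfinite iteration of syzygies leads from the flat modules to the projective ones in a bounded number of steps. Each step can then be tested by one module. We prove this first, in a form covering other cotorsion pairs too, and bring in the additional axioms afterwards. Unexplained terminology is that of \cite{GT}, and references to \cite{ST} use the numbering of its arXiv version.

\section{Flat modules and their iterated syzygies}

Throughout, modules are right modules over a ring $R$, and $\mu\geq|R|$ is an infinite cardinal. For a class $\cC$, we write $\cC^{\leq\mu}$ for the class of its members of cardinality $\leq\mu$, and $\lp\cC$, $\cC^\perp$ for its $\Ext^1$-orthogonal classes. A cotorsion pair $(\cA,\cB)$ is \emph{generated} by $\cC$ if $\cB=\cC^\perp$, and \emph{cogenerated} by $\cC$ if $\cA=\lp\cC$. We call $\cC$ \emph{$\mu$-deconstructible} if it is the class of all $\cC^{\leq\mu}$-filtered modules. The modules of projective (injective) dimension $\leq n$ form the class $\cP_n$ ($\mathcal I_n$).

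We will use the following facts, where $\cT$ is a set of modules of cardinality $\leq\mu$.

\begin{enumerate}
\item[(F1)] (Eklof Lemma, \cite[6.2]{GT}) Every class $\lp\cC$ is closed under filtrations.
\item[(F2)] (\cite[6.11, 6.14, 7.13]{GT}) If $R\in\cT$, then the cotorsion pair generated by $\cT$ is complete. Its left-hand class is $\mu$-deconstructible and consists of the direct summands of $\cT$-filtered modules.
\item[(F3)] (Hill Lemma, \cite[7.10]{GT}) A $\cT$-filtered module $M$ has a family $\cH\ni 0,M$ of submodules, closed under arbitrary sums and intersections, such that $P'/P$ is $\cT$-filtered for all $P\subseteq P'$ in $\cH$. For $P\in\cH$ and $X\subseteq M$ with $|X|\leq\mu$, there is $P'\in\cH$ containing $P\cup X$ with $|P'/P|\leq\mu$.
\item[(F4)] (Singular Compactness, \cite[7.29]{GT}) Let $|M|>\mu$ be singular. Suppose that for each regular $\rho$ with $\mu<\rho<|M|$ there is a family of $\cT$-filtered submodules of $M$ of cardinality $<\rho$ which is closed under unions of chains of length $<\rho$, and such that each subset of $M$ of cardinality $<\rho$ lies in one of them. Then $M$ is $\cT$-filtered.
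\item[(F5)] (\cite{ET}, \cite[6.17--6.20]{GT}) If $\cC$ consists of pure-injective modules, then $\lp\cC$ is $\mu$-deconstructible and closed under pure submodules and pure-epimorphic images.
\end{enumerate}

For the rest of this section, $(\cA,\cB)$ is a cotorsion pair with $\cB$ closed under direct limits. The main case is $(\cP_0,\ModR)$. By a theorem of \v Saroch \cite[Theorem 6.1]{Sa}, the class $\cB$ is definable, and $\cB=\cS^\perp$ for a set $\cS\ni R$ of countably presented modules. We need one more step of their resolutions; for hereditary pairs, see \cite[Theorem 3.5]{SS}.

\begin{lemma}\label{l:fp2}
Each $S\in\cS$ has an exact sequence $F_2\to F_1\to F_0\to S\to0$ with $F_0,F_1,F_2$ countably generated and free.
\end{lemma}
\begin{proof}
Write $S=F_0/K$ and $K=F_1/L$ with $F_0,F_1$ countably generated and free. Let $L_j$ run through the countably generated submodules of $L$. For an injective cogenerator $W$, the embedding $X\to W^{\Hom(X,W)}$ is natural in $X$. It yields an $\aleph_1$-directed system of embeddings $F_1/L_j\to E_j$ with $E_j$ injective. Since $\varinjlim E_j\in\cB$, the map $K\to\varinjlim E_j$ extends to $F_0$. For large $j$, this extension lifts to $E_j$ so that the two resulting maps $F_1\to E_j$ agree. One of them kills $L$ and the other has kernel $L_j$. Hence $L=L_j$.
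\end{proof}

Let $\cB_0$ be the class of all pure-injective modules in $\cB$, and put $\cL=\lp\cB_0$. Denote by $PE(B)$ the pure-injective hull of $B$, and put $\Sigma B=PE(B)/B$. If $B\in\cB$, then $PE(B)$ and $\Sigma B$ belong to $\cB$ by definability. So the minimal pure-injective coresolution $E^\bullet$ of $B$ has its terms in $\cB_0$. Recall that $\PExt^n(X,B)=H^n\Hom(X,E^\bullet)$, and thus $\PExt^{n+1}(X,B)=\PExt^n(X,\Sigma B)$ for $n\geq1$. In the main case, $\cL$ is the class of all flat modules, and $\PExt^n(X,-)=\Ext^n(X,-)$ for $X\in\cL$.

\begin{lemma}\label{l:L}
Let $X\in\cL$ and $B\in\cB$.
\begin{enumerate}
\item $X$ is a pure-epimorphic image of an $\cS$-filtered module of cardinality $\leq|X|+\mu$.
\item $\Ext^1(X,B)=\PExt^1(X,B)$. If $X\in\cA$, then $\PExt^n(X,B)=0$ for all $n\geq1$.
\item Each exact sequence $0\to K\to Y\to X\to0$ induces a long exact sequence of the groups $\PExt^n(-,B)$.
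\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take an exact sequence $0\to K\to A\to X\to0$ with $A\in\cA$ and $K\in\cB$. The pure embedding $K\to PE(K)$ extends to $A$, so the sequence is pure. By (F2), we can replace $A$ by an $\cS$-filtered module. Up to isomorphism, there are at most $|X|+\mu$ maps from finitely presented modules to $X$. By (F3), liftings of all of them fit into an $\cS$-filtered submodule of cardinality $\leq|X|+\mu$.

(2) Both groups are the cokernel of $\Hom(X,PE(B))\to\Hom(X,\Sigma B)$. The second claim follows by dimension shifting.

(3) The sequence stays exact under $\Hom(-,E)$ for all $E\in\cB_0$.
\end{proof}

Starting from $\cB_0$, we define
$$\cA_\alpha=\lp\cB_\alpha,\qquad \cB_{\alpha+1}=\{B\in\cB\mid\PExt^2(\cA_\alpha,B)=0\},\qquad \cB_\delta=\bigcup_{\alpha<\delta}\cB_\alpha\ \ (\delta\text{ limit}).$$
In the main case, $\cA_{\alpha+1}$ is the left-hand class of the cotorsion pair generated by the syzygies of the modules from $\cA_\alpha$.

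\begin{lemma}\label{l:chain}
Let $\alpha\leq\mu+1$.
\begin{enumerate}
\item $\cA\subseteq\cA_{\alpha+1}\subseteq\cA_\alpha\subseteq\cL$, and $\cA_\alpha$ is $\mu$-deconstructible.
\item Let $0\to K\to Y\to X\to0$ be exact with $K\in\cL$ and $X\in\cA_\alpha$. If $Y\in\cA_\alpha$, then $K\in\cA_\alpha$. If $Y\in\cA$, then $K\in\cA_{\alpha+1}$.
\item There is a set $\cE_\alpha$ of pure exact sequences $0\to K\to A\to C\to0$, with $A$ $\cS$-filtered, $|A|\leq\mu$ and $C\in\cA_\alpha$, such that $\cB_{\alpha+1}=\cT_\alpha^\perp$. Here $\cT_\alpha$ consists of $\cS$ and the first terms $K$ of these sequences.
\end{enumerate}
\end{lemma}
\begin{proof}
We check by induction that the classes $\cB_\alpha$ increase and are closed under $\Sigma$. Only the successor step needs an argument. If the claim holds up to $\alpha$, then $\cA_\alpha\subseteq\cL$ and $\PExt^n(\cA_\alpha,\cB_\alpha)=0$ for all $n\geq1$. So $\cB_\alpha\subseteq\cB_{\alpha+1}$, and (2) follows from Lemma \ref{l:L}. Given $C\in\cA_\alpha$, take a pure exact sequence $0\to K\to A\to C\to0$ as in Lemma \ref{l:L}(1). Then $K\in\cL$ by (F5), so $K\in\cA_\alpha$ by (2). Moreover,
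\begin{equation}\label{e:shift}
\PExt^{n+1}(C,B)\cong\PExt^n(K,B)\qquad(B\in\cB,\ n\geq1).
\end{equation}
For $B\in\cB_{\alpha+1}$, we get $\PExt^2(C,\Sigma B)\cong\PExt^2(K,B)=0$. Thus $\Sigma B\in\cB_{\alpha+1}$.

The class $\cA_0$ is $\mu$-deconstructible by (F5). Assume that $\cA_\alpha$ is, and let $\cE_\alpha$ contain one sequence as above for each isomorphism type of $C\in\cA_\alpha^{\leq\mu}$. Since $\PExt^2(-,B)=\Ext^1(-,\Sigma B)$ on $\cL$ for $B\in\cB$, (3) follows from (F1) and \eqref{e:shift}. By (F2), $\cA_{\alpha+1}$ is $\mu$-deconstructible.

Finally, let $\delta\leq\mu$ be a limit ordinal and $M\in\cA_\delta$; we argue as in \cite[Proposition 2.9]{St}. For $\alpha<\delta$, let $\cH_\alpha$ be the family (F3) for an $\cA_\alpha^{\leq\mu}$-filtration of $M$. Given $P\in\cH=\bigcap_{\alpha<\delta}\cH_\alpha$ and $x\in M$, build a chain of length $\mu$ of submodules $P_i\supseteq P+xR$ with $|P_i/P|\leq\mu$ which visits each $\cH_\alpha$ cofinally often. Its union $P'$ lies in $\cH$, and $P'/P\in\cA_\delta^{\leq\mu}$. Repeating this step, with unions at limits, we obtain an $\cA_\delta^{\leq\mu}$-filtration of $M$.
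\end{proof}

To show that the chain reaches $\cA$, we use elementary submodels. This method was developed for approximation theory by Cox, see \cite{C}. Our submodels will usually be much smaller than the ring.

Fix a regular $\theta>2^\mu$ such that $R$, $\cS$ and the sequence $(\cE_\alpha\mid\alpha\leq\mu)$ belong to $H(\theta)$. By a \emph{model} we mean an elementary submodel $\fN$ of $(H(\theta),\in)$ having these three objects as elements. Then $R_0=R\cap\fN$ is a subring of $R$, and $X\cap\fN$ is an $R_0$-module for each module $X\in\fN$. Put
$$X_\fN=(X\cap\fN)\otimes_{R_0}R,$$
and let $\eta_X\colon X_\fN\to X$ be the multiplication map. The $R$-module $X_\fN$ is $|\fN|$-presented. Elementarity gives the following, for data belonging to $\fN$.
\begin{enumerate}
\item[(a)] Intersection with $\fN$ takes exact (pure exact) sequences of $R$-modules to exact (pure exact) sequences of $R_0$-modules.
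\item[(b)] If $F$ is free with a countable basis, then $F\cap\fN$ is $R_0$-free on the same basis.
\item[(c)] If $(Y_i\mid i\leq\sigma)$ is a filtration of $Y$ with factors $Z_i=Y_{i+1}/Y_i$, then the modules $Y_i\cap\fN$ with $i\in\fN$ form a filtration of $Y\cap\fN$ with factors $Z_i\cap\fN$.
\end{enumerate}
Let $\cC$ be $\cA$ or one of the classes $\cA_\alpha$. We call a module $X\in\fN$ \emph{$\cC$-good} if $\eta_X$ is injective and its cokernel lies in $\cC$.

\begin{lemma}\label{l:trace}
Let $\fN$ be a model.
\begin{enumerate}
\item If $S\in\cS\cap\fN$, then $\eta_S$ is an isomorphism.
\item If $X\in\cL\cap\fN$, then $X_\fN\in\cL$, and $(-)_\fN$ preserves the exactness of each short exact sequence from $\fN$ that ends in $X$.
\item Let $(Y_i\mid i\leq\sigma)\in\fN$ be a filtration of $Y$ with all factors $Z_i$ in $\cC$. If $Z_i$ is $\cC$-good for each $i\in\sigma\cap\fN$, then $Y$ is $\cC$-good.
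\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take the sequence from Lemma \ref{l:fp2} in $\fN$. By (a) and (b), its intersection with $\fN$ is the beginning of a free resolution over $R_0$, and tensoring with $R$ returns the original complex $F_2\to F_1\to F_0$. So $\eta_S$ is an isomorphism, and also $\Tor_1^{R_0}(S\cap\fN,R)=0$.

(2) By Lemma \ref{l:L}(1) and elementarity, $\fN$ contains a pure epimorphism $A\to X$ and an $\cS$-filtration of $A$. By (c) and the previous paragraph, $\Tor_1^{R_0}(A\cap\fN,R)=0$ and $A_\fN$ is $\cS$-filtered. Since $A\cap\fN\to X\cap\fN$ is a pure epimorphism, $\Tor_1^{R_0}(X\cap\fN,R)=0$ and $A_\fN\to X_\fN$ is a pure epimorphism. Both claims follow.

(3) By (2) and (c), the modules $(Y_j)_\fN$ with $j\in\fN$ form a filtration of $Y_\fN$ with factors $(Z_j)_\fN$. By induction along it, $\eta_Y$ is injective. Likewise, $\eta_{Y/Y_j}$ is injective for $j\in\fN$. Viewing $Y_\fN$ as a submodule of $Y$, we thus have $Y_\fN\cap Y_j=(Y_j)_\fN$ for $j\in\fN$.

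The images of the $Y_i$ form a filtration of $Y/Y_\fN$ with factors
$$Y_{i+1}/\bigl(Y_i+(Y_\fN\cap Y_{i+1})\bigr)\qquad(i<\sigma).$$
For $i\in\fN$, this is the cokernel of $\eta_{Z_i}$. For $i\notin\fN$, the least ordinal $j\in\fN$ above $i$ is a limit ordinal, and all elements of $j\cap\fN$ are below $i$. So $Y_\fN\cap Y_j=(Y_j)_\fN\subseteq Y_i$, and the factor is $Z_i$. Now (F1) applies.
\end{proof}

The next lemma is the key one. It loses one step of the chain for finite $\alpha$, but none for infinite $\alpha$, where $1+\alpha=\alpha$.

\begin{lemma}\label{l:key}
Let $\fN$ be a model and $\alpha\leq\mu$ an ordinal with $\alpha\subseteq\fN$. Then each $X\in\cA_{1+\alpha}\cap\fN$ is $\cA_\alpha$-good.
\end{lemma}
\begin{proof}
We use induction on $\alpha$. The limit case holds because $\cA_\alpha=\bigcap_{\beta<\alpha}\cA_\beta$. Otherwise $1+\alpha=\gamma+1$ with $\gamma\in\fN$. By (F2) and (F3), $X$ is a direct summand of a $\cT_\gamma$-filtered module of cardinality $\leq|X|+\mu$. By elementarity, the module, its filtration and the splitting can be found in $\fN$. Since $\cT_\gamma\subseteq\cA_{\gamma+1}\subseteq\cA_\alpha$, Lemma \ref{l:trace}(3) reduces the claim to the modules in $\cT_\gamma\cap\fN$. Those from $\cS$ are covered by Lemma \ref{l:trace}(1).

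So consider a sequence $0\to K\to A\to C\to0$ in $\cE_\gamma\cap\fN$. By Lemma \ref{l:trace}, $A$ is $\cA$-good and $0\to K_\fN\to A_\fN\to C_\fN\to0$ is exact. Hence $\eta_K$ is injective. The module $A/K_\fN$ is an extension of $A/A_\fN\in\cA$ by $C_\fN\in\cL$, so it lies in $\cL$. Its pure submodule $K/K_\fN$ therefore lies in $\cL$, too. This settles the case $\alpha=0$.

If $\alpha=\beta+1$, then $C\in\cA_{1+\beta}$ is $\cA_\beta$-good by the inductive hypothesis. The Snake Lemma gives an exact sequence
$$0\to K/K_\fN\to A/A_\fN\to C/C_\fN\to0,$$
and $K/K_\fN\in\cA_{\beta+1}$ by Lemma \ref{l:chain}(2).
\end{proof}

\begin{theorem}\label{t:stop}
$\cA_{\mu+1}=\cA$.
\end{theorem}
\begin{proof}
Let $\cD$ be the class of all $X\in\cL$ with $\PExt^2(X,\cB)=0$. As $\cD=\cL\cap\lp(\Sigma\cB)$, it is closed under filtrations. A countably presented module is the direct limit of a sequence of finitely presented ones, so it has pure-projective dimension $\leq1$. Hence $\cD$ contains all countably presented modules from $\cL$.

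We prove by induction on infinite cardinals $\kappa\leq\mu$ that each $\kappa$-presented $X\in\cA_\kappa$ lies in $\cD$. We may assume that $\kappa>\aleph_0$ and $X\in H(\theta)$. Take a continuous increasing chain of models $(\fN_\nu\mid\omega\leq\nu<\kappa)$ with $\nu\subseteq\fN_\nu\in\fN_{\nu+1}$ and $|\fN_\nu|=|\nu|$, such that $\fN_\omega$ contains $X$ and a sequence of its generators indexed by $\kappa$. Let $X_\nu$ be the submodule generated by $X\cap\fN_\nu$. These submodules form a continuous chain with union $X$.

Since $X\in\cA_\nu=\cA_{1+\nu}$, Lemma \ref{l:key} gives $X_\nu\cong X_{\fN_\nu}$ and $X/X_\nu\in\cA_\nu$. In particular, $X_\omega$ is a countably presented module from $\cL$, so $X_\omega\in\cD$. Further, $X_\nu\in\fN_{\nu+1}$, and $X_\nu$ is generated by elements of $\fN_{\nu+1}$. By right exactness,
$$X_{\nu+1}/X_\nu\cong(X/X_\nu)_{\fN_{\nu+1}}.$$
So this factor is $|\nu|$-presented and lies in $\cL$. It is the kernel of $X/X_\nu\to X/X_{\nu+1}$, so by Lemma \ref{l:chain}(2) it belongs to $\cA_\nu\subseteq\cA_{|\nu|}$. By the inductive hypothesis, it lies in $\cD$. Thus $X\in\cD$.

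Since $\cA_\mu$ is $\mu$-deconstructible, the case $\kappa=\mu$ gives $\cA_\mu\subseteq\cD$. This means that $\cB_{\mu+1}=\cB$.
\end{proof}

\begin{remark}
Let $0\to M\to P\to M\to0$ be exact with $M$ flat and $P$ projective. By Lemma \ref{l:chain}(2), $M$ belongs to all the classes $\cA_\alpha$ of the main case, so it is projective. Thus Theorem \ref{t:stop} is a transfinite form of the periodicity theorem of Benson and Goodearl \cite[Theorem 2.5]{BG}. For generalizations of that theorem to other cotorsion pairs, see \cite{P}.
\end{remark}

\section{Test modules and the Weak Diamond}

Following \cite{ST}, the \emph{cofactorization class} of an epimorphism $\pi$ consists of the modules $M$ for which $\Hom(M,\pi)$ is onto. For complete cotorsion pairs, testing by an epimorphism and testing by a module are equivalent.

\begin{lemma}\label{l:epi}
Let $(\cA,\cB)$ be a complete cotorsion pair. Then $\cA$ is the cofactorization class of an epimorphism if and only if $\cA=\lp N$ for a module $N$.
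\end{lemma}
\begin{proof}
The class $\lp N$ is the cofactorization class of $E(N)\to E(N)/N$. Conversely, let $\cA$ be the cofactorization class of $\pi\colon U\to V$. Take an exact sequence $0\to N\to A\to V\to0$ with $A\in\cA$ and $N\in\cB$. The map $A\to V$ factors through $\pi$. If $M\in\lp N$, then each map $M\to V$ lifts to $A$, and hence to $U$. So $\lp N=\cA$.
\end{proof}

Small modules can be tested in ZFC.

\begin{lemma}\label{l:small}
Let $\Psi$ be a set of monomorphisms between modules of cardinality $\leq\mu$, and let $\cF$ be the class of all modules injective with respect to $\Psi$.
\begin{enumerate}
\item If $M\notin\lp\cF$, then $\Ext^1(M,B)\neq0$ for some $B\in\cF$ with $|B|\leq(|M|+\mu)^\mu$.
\item There is $N\in\cF$ with $|N|\leq2^\mu$ and $(\lp N)^{\leq\mu}\subseteq\lp\cF$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $|\Psi|\leq2^\mu$. Let $\lambda=\lambda^\mu$ be infinite and $B\in\cF$. Each subset of $B$ of cardinality $\leq\lambda$ lies in a submodule from $\cF$ of cardinality $\leq\lambda$: close it, in $\mu^+$ steps, under chosen extensions of maps along the members of $\Psi$.

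Write $M=F/K$ with $F$ free and $|F|\leq|M|+\mu$. If $\Ext^1(M,B)\neq0$, then some map $K\to B$ does not extend to $F$. This remains true when $B$ is replaced by a submodule containing the image of the map, and (1) follows. For (2), choose such a map $K_M\to B_M\in\cF$ for each of the at most $2^\mu$ isomorphism types of modules $M\notin\lp\cF$ with $|M|\leq\mu$. Let $N\in\cF$ be a submodule of $\prod_MB_M$ of cardinality $\leq2^\mu$ containing all their images.
\end{proof}

The lemma applies to $\cF=\cC^\perp$ for each $\mu$-deconstructible class $\cC$.

Let $\kappa$ be regular and uncountable. A \emph{$\kappa$-filtration} of a set $X$ is a continuous chain $(X_\nu\mid\nu<\kappa)$ of subsets of cardinality $<\kappa$ with union $X$. The \emph{Weak Diamond Principle} $\Phi$ says the following. Given such a filtration, a stationary $E\subseteq\kappa$, and colourings $c_\nu$ of the subsets of $X_\nu$ by $0$ and $1$, there is $\varphi\colon E\to\{0,1\}$ such that each $Y\subseteq X$ satisfies $c_\nu(Y\cap X_\nu)=\varphi(\nu)$ for stationarily many $\nu\in E$. It follows from V = L, see \cite[Chapter VI]{EM}.

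The next lemma and its proof are those of \cite[Lemma 2.9]{ST}, except that a different coding allows $|N|$ to exceed $\kappa$.

\begin{lemma}\label{l:wd}
Assume $\Phi$. Let $\kappa>\mu$ be regular and $|N|\leq2^\mu$. Let $(M_\nu\mid\nu<\kappa)$ be a $\kappa$-filtration of a module $M\in\lp N$ by submodules $M_\nu\in\lp N$. Then the set $E=\{\nu\mid\Ext^1(M_{\nu+1}/M_\nu,N)\neq0\}$ is not stationary.
\end{lemma}
\begin{proof}
Suppose that it is. Let $F_\nu\subseteq F$ be the free modules on the sets $M_\nu\subseteq M$, let $\pi\colon F\to M$ be the canonical map, $K$ its kernel, and $K_\nu=K\cap F_\nu$. For each $f\colon K_\nu\to N$, fix an extension $\tilde f\colon F_\nu\to N$. For $\nu\in E$, fix $h_\nu\colon M_\nu\to N$ which does not extend to $M_{\nu+1}$.

Given $g\colon F_\nu\to N$ with restriction $f$ to $K_\nu$, the map $\tilde f-g$ induces a map $M_\nu\to N$. Give $g$ the colour $1$ if this map extends to $M_{\nu+1}$, and $0$ otherwise. Identify the elements of $N$ with subsets of $\mu$. Then $g$ is coded by the subset $\{(m,\xi)\mid\xi\in g(m)\}$ of $M_\nu\times\mu$. So $\Phi$ provides $\varphi\colon E\to\{0,1\}$ such that, for each $g\colon F\to N$, the colour of $g\restriction F_\nu$ is $\varphi(\nu)$ for some $\nu\in E$.

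Define a continuous chain of maps $f_\nu\colon K_\nu\to N$, starting with $f_0=0$. Given $f_\nu$, let $u_\nu\colon F_{\nu+1}\to N$ extend $\tilde f_\nu+\varphi(\nu)h_\nu\pi$, where the second term is omitted for $\nu\notin E$. Put $f_{\nu+1}=u_\nu\restriction K_{\nu+1}$. As $M\in\lp N$, the union of the $f_\nu$ extends to some $g\colon F\to N$.

Take $\nu\in E$ such that $g\restriction F_\nu$ has colour $\varphi(\nu)$, and let $d\colon M_\nu\to N$ be induced by $\tilde f_\nu-g\restriction F_\nu$. Since $u_\nu$ and $g$ agree on $K_{\nu+1}$, the map $d+\varphi(\nu)h_\nu$ extends to $M_{\nu+1}$. If $\varphi(\nu)=0$, this contradicts the colour. If $\varphi(\nu)=1$, then $d$ extends as well, and so does $h_\nu$, again a contradiction.
\end{proof}

Let $\cC$ and $\cC'$ be left-hand classes of cotorsion pairs. We consider the condition
\begin{itemize}
\item[$(\dagger)$] the map $\Ext^1(M,N)\to\Ext^1(P,N)$ is onto whenever $N\in(\cC')^\perp$ and $P\subseteq M$ are modules with $P,M,M/P\in\cC$.
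\end{itemize}
It holds if $\Ext^2(\cC,(\cC')^\perp)=0$. It also holds for $\cC=\cA_\alpha$ and $\cC'=\cA_{\alpha+1}$ from Section 1, by Lemma \ref{l:L} and the equality $\cA_{\alpha+1}^\perp=\cB_{\alpha+1}$ from Lemma \ref{l:chain}(3). With $(\dagger)$ in place of the assumption that $N$ has injective dimension $\leq1$, we can run the induction used in \cite{ET} and \cite[Proposition 2.12]{ST}.

\begin{proposition}\label{p:step}
Assume $\Phi$. Let $\cC$ and $\cC'$ be $\mu$-deconstructible left-hand classes of cotorsion pairs satisfying $(\dagger)$. Then there is $N\in(\cC')^\perp$ with $|N|\leq2^\mu$ and $\cC\cap\lp N\subseteq\cC'$.
\end{proposition}
\begin{proof}
Take $N$ from Lemma \ref{l:small}(2) for $\cF=(\cC')^\perp$. We prove that each $M\in\cC\cap\lp N$ lies in $\cC'$ by induction on $\kappa=|M|$. For $\kappa\leq\mu$, this is the choice of $N$. Let $\kappa>\mu$, and let $\cH$ be the family (F3) for a $\cC^{\leq\mu}$-filtration of $M$. By $(\dagger)$, $\cH\subseteq\cC\cap\lp N$. So all members of $\cH$ of cardinality $<\kappa$ lie in $\cC'$. If $\kappa$ is singular, then $M\in\cC'$ by (F4).

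If $\kappa$ is regular, take a $\kappa$-filtration $(M_\nu\mid\nu<\kappa)$ of $M$ from $\cH$ with $M_0=0$. By $(\dagger)$, once $\Ext^1(M_\rho/M_\nu,N)$ is non-zero, it stays non-zero as $\rho$ increases. Passing to a closed unbounded subchain, we may thus assume that if this group is non-zero for some $\rho>\nu$, then it is non-zero for $\rho=\nu+1$. By Lemma \ref{l:wd}, there is a closed unbounded set of indices $\nu$, including $0$, such that $M_\rho/M_\nu\in\lp N$ for all $\rho>\nu$. The corresponding subchain has its factors in $\cC\cap\lp N$, and hence in $\cC'$ by the inductive hypothesis. So $M\in\cC'$ by (F1).
\end{proof}

\begin{theorem}\label{t:main}
Assume $\Phi$. Let $R$ be any ring and $(\cA,\cB)$ a cotorsion pair with $\cB$ closed under direct limits. Then $\cA=\lp N$ for a module $N$ of cardinality $\leq2^{|R|+\aleph_0}$. In particular, $R$ has a test module for projectivity of cardinality $\leq2^{|R|+\aleph_0}$.
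\end{theorem}
\begin{proof}
Put $\mu=|R|+\aleph_0$. By \cite[Lemma 1.3]{ST}, a module is pure-injective if and only if it is injective with respect to the pure embeddings between modules of cardinality $\leq\mu$. So Lemma \ref{l:small}(2) applies to $\cF=\cB_0$. It gives a pure-injective $N_*\in\cB$ with $|N_*|\leq2^\mu$ and $(\lp N_*)^{\leq\mu}\subseteq\cA_0$. By (F5) and (F1), $\lp N_*\subseteq\cA_0$. So far we have not used $\Phi$.

For each $\alpha\leq\mu$, Proposition \ref{p:step} gives $N_\alpha\in\cB_{\alpha+1}$ with $|N_\alpha|\leq2^\mu$ and $\cA_\alpha\cap\lp N_\alpha\subseteq\cA_{\alpha+1}$. Put $N=N_*\times\prod_{\alpha\leq\mu}N_\alpha$. Then $N\in\cB$ and $|N|\leq2^\mu$. By induction, $\lp N\subseteq\cA_\alpha$ for all $\alpha\leq\mu+1$. Hence $\lp N=\cA$ by Theorem \ref{t:stop}.
\end{proof}

We can now remove the hypothesis on flat modules from \cite[Corollary 2.13]{ST}.

\begin{corollary}\label{c:indep}
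Let $R$ be any non-right perfect ring. Then the existence of an epimorphism with cofactorization class $\cP_0$ is independent of ZFC + GCH. More precisely, if ZFC is consistent, then so is each of the following together with ZFC + GCH:
\begin{enumerate}
\item such an epimorphism exists over every ring;
\item such an epimorphism exists only over right perfect rings.
\end{enumerate}
\end{corollary}
\begin{proof}
Statement (1) holds under V = L by Theorem \ref{t:main} and Lemma \ref{l:epi}. Statement (2) follows from Shelah's Uniformization Principle \cite[Lemma 2.7]{ST}, which is consistent with ZFC + GCH by \cite{ES}.
\end{proof}

\begin{remark}
(1) The test in \cite[Corollary 2.13]{ST} combines a test for flatness with the cosyzygies of a free module. Such a test cannot work over all rings. In ZFC, there are rings with a non-zero flat module $X$ such that $\Ext^i(X,P)=0$ for all $i\geq0$ and all projective $P$; see \cite{Z} and \cite{ZD}.

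(2) Theorem \ref{t:main} covers all tilting cotorsion pairs, and all pairs generated by modules having resolutions by finitely generated projectives. Unlike \cite[Theorem 2.10]{ST}, it places no condition on the resolution dimension of the module tested. We do not claim that its cardinality bound is optimal.
\end{remark}

Closure under direct limits can be replaced by a bound on dimensions.

\begin{corollary}\label{c:dim}
Assume $\Phi$. Let $(\cA,\cB)$ be a hereditary cotorsion pair generated by a set, with $\cA\subseteq\cP_n$ or $\cB\subseteq\mathcal I_n$ for some $n<\omega$. Then it is cogenerated by a single module.
\end{corollary}
\begin{proof}
Put $\cC_0=\cP_n$ in the first case and $\cC_0=\ModR$ in the second. Then $\cC_0\supseteq\cA$ is the left-hand class of a cotorsion pair generated by a set \cite[8.10]{GT}. Also $\cC_0=\lp N$, where $N$ is an $n$th cosyzygy of a test module for projectivity, or $N=0$, respectively.

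Put $\cD_i=\{B\in\cB\mid\Ext^{i+1}(\cC_0,B)=0\}$, so that $\cD_0=\cC_0^\perp$ and $\cD_n=\cB$. The pairs $(\cC_i,\cD_i)$ with $\cC_i=\lp\cD_i$ are cotorsion pairs generated by sets. Cosyzygies of modules from $\cD_{i+1}$ lie in $\cD_i$, whence $\Ext^2(\cC_i,\cD_{i+1})=0$. For $\mu$ large enough, Proposition \ref{p:step} gives $N_i\in\cB$ with $\cC_i\cap\lp N_i\subseteq\cC_{i+1}$. Then $N\oplus\bigoplus_{i<n}N_i$ cogenerates $(\cA,\cB)$.
\end{proof}

Over right hereditary rings, $\Phi$ implies that every cotorsion pair generated by a set is cogenerated by a set \cite[Proposition 2.12]{ST}. The following example refutes this for general rings, in ZFC. It shows that we can drop neither the hypothesis on $\cB$ from Theorem \ref{t:main} nor the word `hereditary' from Corollary \ref{c:dim}. Its building blocks are the generalized Pr\"ufer modules, used for a related purpose in \cite{BS}.

\begin{example}\label{e:zfc}
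\emph{There is a countable ring of global dimension $2$ with a cotorsion pair which is generated by a set but not cogenerated by any set.}

Let $k$ be a countable field and $\Lambda=k\langle x,y\rangle$, a hereditary ring. Put $Q=k[x,x^{-1}]\otimes_{k[x]}\Lambda$; it contains $\Lambda$. Call a $\Lambda$-module $C$ \emph{reduced} if $\Hom_\Lambda(Q,C)=0$. This means that every sequence in $C$ with $c_i=c_{i+1}x$ for all $i<\omega$ is zero.

We claim that for each reduced $C$ there is a reduced $A\neq0$ with $\Hom_\Lambda(A,C)=0$. Put $C^{(0)}=C$ and $C^{(\beta+1)}=C^{(\beta)}x$, and take intersections at limits. As $C$ is reduced, $C^{(\lambda)}=0$ for some ordinal $\lambda$. Let $A$ have a $k$-basis formed by the tuples $(t_1,\dots,t_n)$, $n\geq1$, where each $t_i$ is a finite strictly decreasing sequence of ordinals $<\lambda$, possibly empty. Let $x$ delete the last entry of $t_n$, and kill the tuple if $t_n=\emptyset$. Let $y$ send $(t_1,\dots,t_n,\emptyset)$ to $(t_1,\dots,t_n)$ for $n\geq1$, and kill the other tuples.

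Suppose that $a_i=a_{i+1}x$ for all $i$, with $a_0\neq0$. Following preimages through the supports of the $a_i$ would give an infinite decreasing sequence of ordinals. So $A$ is reduced. By induction on $\beta$, a tuple whose $t_n$ ends with $\beta$ lies in $A^{(\beta)}$. Hence the tuples with $t_n=\emptyset$ lie in $A^{(\lambda)}$. They generate $A$, so $\Hom_\Lambda(A,C)=0$, as claimed.

Let $R$ be the ring of triangular $2\times2$ matrices over $\Lambda$. It has global dimension $2$, and its modules are the $\Lambda$-homomorphisms $N=(N^0\to N^1)$. The standard sequence $0\to(0\to M^0)\to(M^0=M^0)\oplus(0\to M^1)\to M\to0$ gives an exact sequence
\begin{multline}\label{e:arrow}
\Hom_\Lambda(M^0,N^0)\oplus\Hom_\Lambda(M^1,N^1)\to\Hom_\Lambda(M^0,N^1)\to\Ext^1_R(M,N)\\
\to\Ext^1_\Lambda(M^0,N^0)\oplus\Ext^1_\Lambda(M^1,N^1)\to\Ext^1_\Lambda(M^0,N^1).
\end{multline}
Let $(\cA,\cB)$ be generated by the modules $(X=X)$ with $X$ cyclic, and $(X\to0)$ with $X$ a quotient of $Q$. Then $(0\to C)\in\cB$ for every reduced $C$.

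Take any $N\in\cB$. By Baer's Criterion, $N^0$ is injective. Its image $I$ in $N^1$ is injective too, so $N^1=I\oplus C$. Every map $Q\to N^1$ lifts to $N^0$ by \eqref{e:arrow}, so $C$ is reduced. Choose $A$ for $C$ as above, and let $E$ be its injective hull. Being injective, $E$ is generated by $Q$, so it is filtered by quotients of $Q$. Thus $(E\to0)\in\cA$. For $M=(E\to E/A)$ and any $L\in\cB$, the first map in \eqref{e:arrow} is therefore onto, and
\begin{align*}
\Ext^1_R(M,L)&\cong\ker\bigl(\Ext^1_\Lambda(E/A,L^1)\to\Ext^1_\Lambda(E,L^1)\bigr)\\
&\cong\operatorname{coker}\bigl(\Hom_\Lambda(E,L^1)\to\Hom_\Lambda(A,L^1)\bigr).
\end{align*}
This group is zero for $L=N$. For $L=(0\to A)$ it is $\Hom_\Lambda(A,A)\neq0$. So $M\in\lp N\setminus\cA$. As $\cB$ is closed under products, no set cogenerates $(\cA,\cB)$.
\end{example}

\section{Test modules and large cardinals}

In \cite[Section 3]{ST}, strongly compact cardinals were proposed as a second route to test modules, and used to test modules of finite projective dimension. Theorem \ref{t:stop} lets us follow this route for all modules. We use that a strongly compact cardinal $\kappa$ is inaccessible, and that $\kappa$-complete filters extend to $\kappa$-complete ultrafilters.

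\begin{theorem}\label{t:compact}
Let $\kappa>|R|$ be strongly compact, and let $(\cA,\cB)$ be a cotorsion pair with $\cB$ closed under direct limits. Then $(\cA,\cB)$ is cogenerated by the modules from $\cB$ of cardinality $<\kappa$. In particular, $R$ has a test module for projectivity.
\end{theorem}
\begin{proof}
Put $\mu=|R|+\aleph_0$. We may assume that $R$ and representative sets $\cS_\alpha$ of the classes $\cA_\alpha^{\leq\mu}$ belong to $V_\kappa$. Let $\Ext^1(M,B)=0$ for all $B\in\cB$ with $|B|<\kappa$. By the first paragraph of the proof of Theorem \ref{t:main}, $M\in\cA_0$. By Theorem \ref{t:stop}, it suffices to show that $M\in\cA_\alpha$ implies $M\in\cA_{\alpha+1}$, for $\alpha\leq\mu$.

Let $(M_i\mid i\leq\sigma)$ be an $\cS_\alpha$-filtration of $M$, and let $I$ consist of the members of cardinality $<\kappa$ of the family (F3). For $P\in I$, condition $(\dagger)$ gives $\Ext^1(P,B)=0$ for all $B\in\cB_{\alpha+1}$ with $|B|<\kappa$. So $P\in\cA_{\alpha+1}$ by Lemma \ref{l:small}(1).

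The sets $\{P\in I\mid m\in P\}$, $m\in M$, generate a $\kappa$-complete filter. Extend it to a $\kappa$-complete ultrafilter, and let $j\colon V\to W$ be the associated elementary embedding into a transitive class. It is the identity on $V_\kappa$. Hence $j(M)$ is an $R$-module, and the pointwise image $j[M]\cong M$ is a pure submodule of it. Let $X$ be represented by the identity function on $I$. By \L o\'s's Theorem, $j[M]\subseteq X\subseteq j(M)$, the module $X$ is $\cS_{\alpha+1}$-filtered, and $j(M)/X$ is $\cS_\alpha$-filtered. These filtrations lie in $W$ and remain filtrations in $V$.

We claim that $j(M)/j[M]\in\cA_\alpha$. Applying $j$ to the filtration of $M$ gives an $\cS_\alpha$-filtration $(Y_i\mid i\leq j(\sigma))$ of $j(M)$, with $j[M]\cap Y_{j(i)}=j[M_i]$. Consider its image in $j(M)/j[M]$. Since $|M_{i+1}/M_i|<\kappa$, we have $Y_{j(i)+1}=Y_{j(i)}+j[M_{i+1}]$. So the factors at indices in the range of $j$ vanish. If $i<j(\sigma)$ is not in the range, then the least $\delta$ with $j(\delta)>i$ is a limit ordinal, and $j[M]\cap Y_{i+1}\subseteq j[M_\delta]\subseteq Y_i$. So the factor at $i$ is $Y_{i+1}/Y_i$. This proves the claim.

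The module $X/j[M]$ is a pure-epimorphic image of $X$, so it lies in $\cL$. It is the kernel of $j(M)/j[M]\to j(M)/X$, so it lies in $\cA_\alpha$ by Lemma \ref{l:chain}(2). For $B\in\cB_{\alpha+1}$, condition $(\dagger)$ now makes $\Ext^1(M,B)$ a quotient of $\Ext^1(X,B)=0$. Thus $M\in\cA_{\alpha+1}$.
\end{proof}

\begin{remark}
A module of cardinality $<\kappa$ equals its ultrapowers by $\kappa$-complete ultrafilters, so it is $\kappa$-pure-injective (cf.\ \cite{CS}). Theorem \ref{t:compact} therefore implies that $\cA$ is closed under $\kappa$-pure-epimorphic images. For $\cA=\cP_0$, this recovers \cite[Theorem 3.3]{ST}, and with it the accessibility of $\cP_0$.
\end{remark}

The cotorsion pair in Example \ref{e:zfc} is not hereditary. We finish with a hereditary example, built from a weakly compact cardinal $\lambda$; we do not know of one in ZFC. Strongly compact cardinals are weakly compact, and weakly compact cardinals remain so in L. So the hypothesis on $\cB$ in Theorem \ref{t:compact} cannot be replaced by `hereditary and generated by a set'. The same holds for Theorem \ref{t:main}, provided that a weakly compact cardinal is consistent.

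We use one standard consequence of the compactness theorem for $L_{\lambda\lambda}$. For any $\lambda$ functions from $\lambda$ to $\omega$, there is an ultrafilter on $\lambda$ containing all final segments, such that each of the functions is constant on a set from the ultrafilter. Large cardinals have been used before to make derived limits vanish, for instance in \cite{BL}. Let $k=\mathbb F_2$. For a pointed set $X$, let $k[X]$ be the vector space with basis $X\setminus\{*\}$; a set without a base point has one adjoined.

\begin{lemma}\label{l:lim}
Let $\lambda$ be weakly compact and $X=(X_\nu\mid\nu<\lambda)$ an inverse system of pointed sets. Then $\varprojlim k[X]$ is spanned by $\varprojlim X$, and $\varprojlim^ik[X]=0$ for all $i\geq1$.
\end{lemma}
\begin{proof}
Let $(z_\nu)\in\varprojlim k[X]$. The sizes of the supports of the $z_\nu$ do not decrease, so they are eventually constant. From then on, the bonding maps are bijections between the supports. This proves the first claim. It follows that $\varprojlim k[Y]\to\varprojlim k[Y/X]$ is onto whenever $X$ is a subsystem of $Y$.

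We prove the second claim by induction on $i$, for all systems at once. Let $c$ be an $i$-cocycle of the standard complex, so $c(\nu_0,\dots,\nu_i)\in k[X_{\nu_0}]$ for $\nu_0<\dots<\nu_i$. Choose an ultrafilter $U$ as above for the functions sending $\rho$ to the size of the support of $c(\nu_0,\dots,\nu_{i-1},\rho)$. Put $Y_\nu=X_\nu^\lambda/U\supseteq X_\nu$. Then $k[Y_\nu]$ is the subspace of $k[X_\nu]^\lambda/U$ represented by the functions whose values have supports of bounded size. So $\rho\mapsto c(\nu_0,\dots,\nu_{i-1},\rho)$ represents an element $b(\nu_0,\dots,\nu_{i-1})\in k[Y_{\nu_0}]$. The cocycle identity at $(\nu_0,\dots,\nu_i,\rho)$ says that $c$ is the coboundary of $b$. Hence the class of $c$ is in the image of the connecting map from $\varprojlim^{i-1}k[Y/X]$. This map is zero, by the first paragraph if $i=1$, and by induction if $i>1$.
\end{proof}

\begin{example}
\emph{If there is a weakly compact cardinal $\lambda$, then some ring has a hereditary cotorsion pair which is generated by a set but not cogenerated by any set.}

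Let $P$ be the set of finitely supported functions $\omega\to\lambda$, ordered pointwise, and let $P_n$ consist of those supported in $n$. Presheaves of $k$-spaces on $P$ are modules over $\Lambda$, the category algebra of $P$ with a unit adjoined. The representable presheaves $h_p$ are projective $\Lambda$-modules.

Let $F$ be a presheaf vanishing outside $P_n$, and $T=(T_\nu\mid\nu<\lambda)$ an inverse system of sets. Define a presheaf $F\otimes_nT$, vanishing outside $P_{n+1}$, by
$$(F\otimes_nT)(p)=F(p\restriction n)\otimes k[T_{p(n)}]\qquad(p\in P_{n+1}).$$
For $\rho\leq\lambda$, let $\bar\rho$ be the system having one point at each level $<\rho$ and none elsewhere. Then $F\otimes_n\bar1=F$, and $F\otimes_n\bar\lambda$ is the union of the modules $F\otimes_n\bar\rho$ with $\rho<\lambda$.

Put $R=\Lambda[\varepsilon]/(\varepsilon^2)$, and let $\varepsilon$ act as zero on $\Lambda$-modules. For a $\Lambda$-module $X$ and an $R$-module $N$, let $H(X,N)$ be the homology of $\Hom_\Lambda(X,N)$ with respect to $\varepsilon$. If $N$ is injective over $\Lambda$, the periodic resolution of $X$ by copies of $X\otimes_\Lambda R$ gives $\Ext^i_R(X,N)=H(X,N)$ for all $i\geq1$.

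Let $\cB$ be the class of all $R$-modules $N$ which are injective over $\Lambda$ and satisfy $H(F\otimes_n\bar\lambda,N)=0$ for all $n$ and $F$. By Baer's Criterion and (F1), $\cB=\cT^\perp$, where $\cT$ consists of the modules $C\otimes_\Lambda R$ with $C$ cyclic and $F\otimes_n\bar\lambda$ with $F$ cyclic. As $\Ext^i_R(\cT,\cB)=0$ for all $i\geq1$, the cotorsion pair $(\cA,\cB)$ generated by $\cT$ is hereditary.

Fix $N\in\cB$, and let $Z$ be the kernel of $\varepsilon$ on $N$. We construct presheaves $0\neq A_0\subseteq A_1\subseteq\cdots$, with $A_n$ vanishing outside $P_n$, such that each map $H(A_{n+1},N)\to H(A_n,N)$ is zero. Put $A_0=h_0$. Given $A_n$, let $S$ be the set of all maps $A_n\otimes_n\bar\rho\to Z$, with $0<\rho<\lambda$, whose restriction to $A_n$ is not a boundary. Order $S$ by extension. It has no strictly increasing $\lambda$-sequence, because the union of such a sequence would give a non-zero class in $H(A_n\otimes_n\bar\lambda,N)$. Let $T^n_\nu$ be the set of strictly increasing $\nu$-sequences in $S$, with restrictions as bonding maps. Then $T^n_0$ is a singleton and $\varprojlim T^n=\emptyset$. Put $A_{n+1}=A_n\otimes_nT^n$.

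We now use a diagonal argument of Kurepa. Suppose that $z\colon A_{n+1}\to Z$ restricts to a non-boundary on $A_n$. Each $t\in T^n_\nu$ defines a morphism $\overline{\nu+1}\to T^n$, and composing the induced map with $z$ gives an element $\psi(t)\in S$. If $t$ properly extends $t'$, then $\psi(t)$ properly extends $\psi(t')$. So the recursion $s_\nu=\psi((s_\xi\mid\xi<\nu))$ defines a strictly increasing $\lambda$-sequence in $S$, a contradiction. Thus $H(A_{n+1},N)\to H(A_n,N)$ is zero.

Put $A=\bigcup_nA_n$. Since $N$ is injective over $\Lambda$, the sequence
$$0\to\Hom_\Lambda(A,N)\to\prod_n\Hom_\Lambda(A_n,N)\xrightarrow{\,1-\mathrm{shift}\,}\prod_n\Hom_\Lambda(A_n,N)\to0$$
is exact. Its last non-zero map induces the identity on homology. Hence $\Ext^1_R(A,N)=H(A,N)=0$.

It remains to see that $A\notin\cA$. Let $B$ be the product of the terms of an injective coresolution of $A$ over $\Lambda$, with $\varepsilon$ acting as the differential. Then $H(X,B)=\prod_{i\geq0}\Ext^i_\Lambda(X,A)$. For $s\in P_n$, the module $h_s\otimes_n\bar\lambda$ is the direct limit of the projective modules $h_{(s,\nu)}$, where $(s,\nu)$ extends $s$ by the value $\nu$ at $n$. Therefore
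$$\Ext^i_\Lambda(h_s\otimes_n\bar\lambda,A)\cong{\varprojlim_{\nu<\lambda}}^i\bigl(A_n(s)\otimes k[T^n_\nu]\bigr)=0\qquad(i\geq0),$$
by Lemma \ref{l:lim} applied to a disjoint union of copies of $T^n$. Resolving $F$ by direct sums of the $h_s$, we get $\Ext^i_\Lambda(F\otimes_n\bar\lambda,A)=0$ for all $F$ and $i\geq0$. So $B\in\cB$. But $\Ext^1_R(A,B)$ contains $\Hom_\Lambda(A,A)\neq0$. Thus $A\in\lp N\setminus\cA$, and since $N\in\cB$ was arbitrary, no set cogenerates $(\cA,\cB)$.
\end{example}

\end{document}
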